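\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\bB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[$L^p$ Bergman on meromorphic polyhedra]{The Bergman projection on meromorphic polyhedra: $L^p$ boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 32A36, 32S45}

\begin{abstract}
We study domains in $\C^n$ cut out by finitely many inequalities $|f_j|<|g_j|$ between holomorphic functions, with no symmetry assumed. When the faces are in general position on a resolution of singularities, we find the exact range of $p$ for which the Bergman projection is $L^p$ bounded, and a sharp bound on the Bergman kernel. The range is given by an invariant of the boundary singularity, of log canonical threshold type.
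\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be holomorphic near the origin of $\C^2$, with an isolated common zero there. Fix a small ball $U$ centered at $0$, and for $r,\epsilon>0$ set
\begin{equation}\label{D:H}
H=\{z\in U:\ |f(z)|<r|g(z)|,\ |g(z)|<\epsilon\}.
\end{equation}
Up to a linear change of variables, the pair $(z_1^k,z_2)$ gives the fat Hartogs triangle $\Omega_k=\{|z_1|^k<|z_2|<1\}$. Edholm and McNeal \cite{EM16} proved that its Bergman projection is $L^p$ bounded exactly when $\frac{2k+2}{k+2}<p<\frac{2k+2}{k}$. They asked how a boundary singularity determines such an interval, what happens on domains that are not Reinhardt, and whether $\Omega_k$ is the model for an invariantly defined class. We show that the interval can be read off from a resolution of the singularity.

In two variables the answer has an elementary form. For a branch $C$ of a curve at $0$, let $\ord_C$ be the order of vanishing in an injective parametrization of $C$. Put
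\begin{equation}\label{D:kappa}
\kappa=\max_C\big(2\ord_C g-\ord_C\Jac(f,g)\big),
\end{equation}
where $C$ runs over the branches of $\{f=cg\}$ at $0$ and $c\in\C$ is generic. Throughout, $1<p<\infty$.

\begin{theorem}\label{T:two}
{\rm(i)} For all but finitely many $r>0$, and all sufficiently small $\epsilon$, the Bergman projection of $H$ is bounded on $L^p(H)$ if and only if
\[
\frac{2\kappa}{\kappa+1}<p<\frac{2\kappa}{\kappa-1}.
\]
It is of weak type at the upper endpoint, but not at the lower one.

{\rm(ii)} Let $r>0$ be arbitrary. If a bounded pseudoconvex domain agrees near $0$ with $\{|f|<r|g|\}$, its Bergman projection is unbounded on $L^p$ for every $p$ outside this interval.
\end{theorem}

For $\Omega_k$ we get $\kappa=k+1$. For the non-Reinhardt example $f=z_2^2-z_1^3$, $g=z_1^k$, $k\ge3$, we get $\kappa=2k-1$.

Part (i) is a case of a theorem valid in every dimension. Let $U\subset\C^n$ be a pseudoconvex domain, let $f_j,g_j$ be holomorphic on $U$ for $1\le j\le N$, and put $\phi_j=f_j/g_j$. We call the nonempty open set
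\[
\Omega=\{z\in U:\ |f_j(z)|<|g_j(z)|,\ 1\le j\le N\}
\]
a \emph{meromorphic polyhedron} if $\Omega'=\{z\in U:|f_j|<\rho|g_j|,\ 1\le j\le N\}$ is relatively compact in $U$ for some $\rho>1$. It need not be connected. Let $\D$ be the unit disc. A \emph{resolution} is a holomorphic map $\mu:X\to\C^n$, defined on an $n$-dimensional complex manifold, such that:
\begin{itemize}
\item[(a)] $\mu$ is a biholomorphism between the complements of nowhere dense analytic subsets of $X$ and of $\Omega'$;
\item[(b)] $\phi\circ\mu$ extends to a proper holomorphic map $\Phi:X\to\rho\D^N$;
\item[(c)] the zero set $E$ of the form $J=\mu^*dz$, where $dz=dz_1\wedge\dots\wedge dz_n$, is a simple normal crossing divisor.
\end{itemize}
Resolutions always exist. By Hironaka's theorem \cite{Hir,BM} one removes the indeterminacy of the $\phi_j$ over a neighborhood of $\overline{\Omega'}$, and then keeps the part where all $|\Phi_j|<\rho$.

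For $x\in X$ let $I(x)=\{j:|\Phi_j(x)|=1\}$. We call $\Omega$ \emph{regular} if it has a resolution with the following property:
\begin{itemize}
\item[(R)] at each $x\in\Phi^{-1}(\overline\D{}^N)$, the functions $\Phi_j$, $j\in I(x)$, together with local equations of the components of $E$ through $x$, have $\C$-linearly independent differentials.
\end{itemize}
This condition concerns only the position of the faces on $X$; the common zeros of $f_j$ and $g_j$ may be very singular. For arbitrary polynomials $f_j,g_j$, the polyhedra $\{|f_j|<r_j|g_j|\}$ are regular for all $(\log r_j)$ outside a bounded neighborhood of finitely many hyperplanes (Proposition \ref{P:generic}).

Let $D=\Phi^{-1}(\D^N)$. For $h$ in the Bergman space $A^2(\Omega)$, the form $\mu^*(h\,dz)$ extends holomorphically to $D$. For each irreducible component $E_k$ of $E\cap D$ put
\[
a(E_k)=\ord_{E_k}J,\qquad m(E_k)=\min_{h\in A^2(\Omega)}\ord_{E_k}\mu^*(h\,dz).
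\]
Taking $h=1$ shows $0\le m(E_k)\le a(E_k)$. Define
\begin{equation}\label{D:theta}
\theta=\min_k\frac{m(E_k)+1}{a(E_k)+1},
\end{equation}
with $\theta=1$ if $E\cap D$ is empty. The denominator is the log discrepancy of $E_k$, and \eqref{D:theta} has the shape of the usual formula for a log canonical threshold \cite{Kol}. Our main result is:

\begin{theorem}\label{T:main}
Let $\Omega\subset\C^n$ be a regular meromorphic polyhedron, and compute $\theta$ on a resolution satisfying {\rm(R)}. The Bergman projection $\bB$ of $\Omega$ is bounded on $L^p(\Omega)$ if and only if
\[
\Big|1-\frac2p\Big|<\theta .
\]
For these $p$, the operator whose kernel is the modulus of the Bergman kernel is bounded as well.
\end{theorem}

The positive half rests on a pointwise estimate. Write $\B_\Omega$ for the Bergman kernel and $S(z)=\B_{\Omega'}(z,z)^{1/2}$.

\begin{theorem}\label{T:kernel}
On a regular meromorphic polyhedron,
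\begin{equation}\label{E:kernel}
|\B_\Omega(z,w)|\le C\,\frac{S(z)\,S(w)}{\prod_{j=1}^N|1-\phi_j(z)\overline{\phi_j(w)}|^2},\qquad z,w\in\Omega,
\end{equation}
and the two sides are comparable when $z=w$.
\end{theorem}

On $\Omega_k$ one has $\phi=(z_1^k/z_2,z_2)$ and $S\approx|z_2|^{-1}$. There \eqref{E:kernel} is exactly the bound that \cite{EM16} extracts from a closed formula for the kernel. We also obtain endpoint results (Theorem \ref{T:endpoint}) and identify $\bB(L^p)$ for every $p\ge2$, inside or outside the interval (Theorem \ref{T:range}).

The classical $L^p$ theory treats smooth domains that are strongly pseudoconvex, or of finite type and either convex or two-dimensional \cite{PS,NRSW,MS}. There every $p$ is allowed. Restricted ranges on Hartogs-type domains were found in \cite{Zey13,CZ,Chen,EM16,EM17}; see the survey \cite{Zey20}. The closest result to ours is that of Bender, Chakrabarti, Edholm and Mainkar \cite{BCEM}. They found the range on \emph{monomial} polyhedra in terms of an integer they call the complexity, and raised the problem of understanding this integer and extending it to other settings. Theorem \ref{T:main} contains their theorem and shows that the complexity is a log discrepancy (Section \ref{S:remarks}). Quotients of the polydisc and of the ball by reflection groups are treated in \cite{CKY,HW23,CM}. For weak-type results in the monomial case see \cite{HW20,CK,CH}.

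These works on singular domains use rotational symmetry, a product structure, or a covering by the polydisc or the ball. A general meromorphic polyhedron has none of these, and no formula for its kernel is available. Even when $E$ is empty, so that $\Omega$ is a nondegenerate analytic polyhedron and every $p$ is allowed, we know of no earlier proof of Theorem \ref{T:main}.

Our method is to find a symmetry on an auxiliary space. Following Oka, we regard $\Omega$ as the graph of $\phi$ in $\Omega'\times\D^N$. The Ohsawa--Takegoshi theorem then expresses $\bB$ through the generalized inverse of a Toeplitz operator on the polydisc. Condition (R) makes this operator depend smoothly on conjugation by M\"obius maps. Smoothness survives inversion, and it forces the kernel bound. Describing operators by smoothness under a group is an idea of Beals \cite{Beals} and Cordes \cite{Cordes}. Taylor \cite{Taylor} used the conformal group for this purpose, and Bauer \cite{Bauer} studied Toeplitz algebras of this kind. We prove the version we need from scratch.

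Some hypothesis like (R) is necessary: Section \ref{S:remarks} gives a polynomial polyhedron with $\theta=1$ whose projection is bounded only on $L^2$. We do not determine the range for polyhedra that are not regular.

\section{Preliminaries}

The exponent conjugate to $p$ is $q$, and $dV$ is Lebesgue measure. Boundedness of $\bB$ on $L^p$ means an estimate for functions in $L^2\cap L^p$. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided inequalities up to constants that do not depend on the points or functions involved.

\subsection{Quoted results}

Besides resolution of singularities, we use the following.
\begin{itemize}
\item \emph{Extension} \cite{OT}. If $W\subset\C^n\times\C^N$ is a bounded pseudoconvex open set and $W_0=\{z:(z,0)\in W\}$, then every function in $A^2(W_0)$ is the restriction of one in $A^2(W)$. This is the hyperplane theorem applied $N$ times.
\item \emph{The $\bar\partial$ equation} \cite{Hor}. On a bounded pseudoconvex open set with a plurisubharmonic weight $\varphi$, every $\bar\partial$-closed $(0,1)$-form in $L^2(e^{-\varphi})$ is $\bar\partial$ of a function in $L^2(e^{-\varphi})$.
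\item \emph{Coherence} \cite{GR}. Direct images of coherent sheaves under proper holomorphic maps are coherent (Grauert). A coherent sheaf on a polydisc is generated by its global sections (Cartan's Theorem A).
\item \emph{The polydisc} \cite{FR}. The kernel $\prod_j|1-t_j\bar s_j|^{-2}$ defines a bounded operator on $L^p(\D^N)$. This is the one-variable result applied in each variable.
\end{itemize}

\subsection{Forms on the resolution}

Nowhere dense analytic sets are removable for square integrable holomorphic functions. Hence $h\mapsto\mu^*(h\,dz)$ identifies $A^2(\Omega)$ with the space of square integrable holomorphic $n$-forms on $D$. The same holds for $\Omega'$ and $X$. The next lemma does not use (R).

\begin{lemma}\label{L:mzero}
If $\Phi|_{E_k}$ has rank $n-1$ at some point, then $m(E_k)=0$.
\end{lemma}

\begin{proof}
Choose a smooth point $x$ of $E$, lying on $E_k$, at which $\Phi|_{E_k}$ is an immersion. The fiber of $\Phi$ through $x$ is compact, so $\mu$ is constant on each of its irreducible components. Since $\mu$ is locally injective off $E$, the components of positive dimension lie in $E$. Therefore $x$ is isolated in its fiber.

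Let $K_X$ be the sheaf of holomorphic $n$-forms. The stalk of $\Phi_*K_X$ at $\Phi(x)$ consists of the germs of such forms along the fiber, so it contains one that does not vanish at $x$. This stalk is generated by global sections. Thus some holomorphic $n$-form on $X$ does not vanish at $x$. It is square integrable on the relatively compact set $D$.
\end{proof}

\subsection{Adapted charts}

Assume (R). Let $x\in\Phi^{-1}(\overline\D{}^N)$ and $I=I(x)$. There are coordinates $(t,\zeta)\in\C^I\times\C^{n-|I|}$ near $x$ such that $t=(\Phi_j)_{j\in I}$, $\zeta(x)=0$, and the components of $E$ through $x$ are among the hyperplanes $\zeta_l=0$. Choose a coordinate polydisc $V=V'\times V''$ centered at $x$, so small that near $\overline V$ we have $|\Phi_j|<1$ for $j\notin I$, and
\[
J=(\text{nonvanishing function})\cdot\zeta^a\,dt\wedge d\zeta
\]
for a multi-index $a$. Then
\[
D\cap V=\Delta_V\times V'',\qquad\text{where }\Delta_V=V'\cap\D^I .
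\]
If $a_l>0$, the set $\{\zeta_l=0\}\cap D\cap V$ lies in one component $E_k$, and we put $m_l=m(E_k)$. Otherwise we put $m_l=0$. We fix a finite cover of $\Phi^{-1}(\overline\D{}^N)$ by such charts. In particular there are finitely many $E_k$.

For a function $u$ on $\Omega$ or $\Omega'$, define $u_V$ by $\mu^*(u\,dz)=u_V\,dt\wedge d\zeta$. Then $|u_V|\approx|u\circ\mu||\zeta^a|$, and
\begin{equation}\label{E:norm}
\|u\|_{L^p(\Omega)}^p\approx\sum_V\int_{D\cap V}|u_V|^p|\zeta^a|^{2-p}\,dV.
\end{equation}

Let $\cG=A^2(\Omega')$. For $\sigma\in\cG$, the function $\sigma_V$ is holomorphic on a fixed polydisc containing $\overline V$, where it is bounded by $C\|\sigma\|$. It is divisible by $\zeta^m$, because $\sigma|_\Omega\in A^2(\Omega)$. The maximum principle gives $|\sigma_V|\lesssim|\zeta^m|\|\sigma\|$ on $V$. Since $S(z)=\sup_{\|\sigma\|=1}|\sigma(z)|$, we obtain
\begin{equation}\label{E:S}
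|S_V|\lesssim|\zeta^m|.
\end{equation}
Finally, $pm_l+(2-p)a_l>-2$ is equivalent to $1-\frac2p<\frac{m_l+1}{a_l+1}$. Therefore
\begin{equation}\label{E:int}
\int_{V''}|\zeta^m|^p|\zeta^a|^{2-p}\,dV(\zeta)<\infty\qquad\text{if }1-\frac2p<\theta .
\end{equation}

\subsection{Regularity is generic}

\begin{proposition}\label{P:generic}
Let $f_j,g_j$ be nonzero polynomials on $\C^n$. There is a nonzero polynomial $P$ on $\C^N$ with the following property. If $\{|f_j|<r_j|g_j|,\ 1\le j\le N\}$ is a meromorphic polyhedron and $P$ has no zero on the torus $\{|t_j|=r_j\}$, then the polyhedron is regular. The vectors $(\log r_j)$ excluded by the condition on $P$ lie within a bounded distance of finitely many hyperplanes.
\end{proposition}

\begin{proof}
Resolve the rational functions $\phi_j$ algebraically over all of $\C^n$. Let $Y$ be an intersection of components of $E$, or the whole manifold, and let $I\neq\emptyset$. Restrict $(\Phi_j)_{j\in I}$ to the part of $Y$ where it is finite. By the algebraic Sard theorem, the critical values of this map lie in the zero set of a nonzero polynomial in $(t_j)_{j\in I}$. Let $P$ be the product of these finitely many polynomials. If (R) fails at a point for the functions $\phi_j/r_j$, one of the factors vanishes somewhere on the torus.

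If $P$ has a zero on the torus, no term of $P$ exceeds the sum of the others in modulus there. The two largest terms are then comparable, which gives the last assertion.
\end{proof}

\section{The Bergman kernel}

In this section $\Omega$ is regular.

\subsection{Lifting to the polydisc}

Let $\cA=A^2(\Omega'\times\D^N)$. We view its elements as square integrable holomorphic maps $F:\D^N\to\cG$. Restriction to the graph of $\phi$ is the operator
\[
(RF)(z)=F(\phi(z))(z),\qquad z\in\Omega.
\]
The group $\Gamma=\Aut(\D)^N$ acts on $\cA$ by the unitary operators $U_\gamma F=\gamma'\cdot(F\circ\gamma)$, where $\gamma'=\prod_j\gamma_j'$. Call a bounded operator $A$ on $\cA$ \emph{smooth} if $\gamma\mapsto U_\gamma^*AU_\gamma$ is $C^\infty$ in the operator norm.

Through $\mu$, a function on $X$ is also a function defined almost everywhere on $\Omega$.

\begin{lemma}\label{L:lift}
The operator $R$ maps $\cA$ boundedly onto $A^2(\Omega)$. If $\chi\ge0$ is a smooth function on $X$, then the operator $T$ on $\cA$ defined by
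\[
\langle TF,G\rangle=\int_\Omega\chi\,RF\,\overline{RG}\,dV
\]
is smooth.
\end{lemma}

\begin{proof}
Choose nonnegative $\eta_V\in C_c^\infty(V)$ with sum $1$ on $D$. Fix a chart $V$ with index set $I$. Let $\cA_I$ be the Bergman space of $\cG$-valued functions on $\D^{I^c}$. An element $F\in\cA$ is then an $\cA_I$-valued function $F(s)$ of $s\in\D^I$, and $\|F\|^2=\int_{\D^I}\|F(s)\|^2dV(s)$.

For $\gamma=(\gamma_I,\gamma_{I^c})\in\Gamma$ and $x\in V$, define a functional on $\cA_I$ by
\[
\lambda(\gamma,x)\Psi=\gamma_{I^c}'\big(\Phi_{I^c}(x)\big)\cdot\Big[\Psi\big(\gamma_{I^c}\Phi_{I^c}(x)\big)\Big]_V(x).
\]
The evaluation $\Psi\mapsto[\Psi(y)]_V(x)$ is a locally bounded family of functionals, weakly holomorphic in $(y,x)\in\D^{I^c}\times V$. It is therefore holomorphic in norm. Since $\Phi_{I^c}(V)\subset\D^{I^c}$, the map $\lambda$ is $C^\infty$ in norm on $\Gamma\times V$. Hence
\[
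M(\gamma,t)=\int_{V''}(\chi\eta_V)(t,\zeta)\,\lambda(\gamma,t,\zeta)^*\lambda(\gamma,t,\zeta)\,dV(\zeta),
\]
extended by zero for $t\notin V'$, is a norm-smooth family of operators on $\cA_I$, parametrized by $\Gamma\times\C^I$.

On $D\cap V$ we have $(RU_\gamma F)_V(t,\zeta)=\gamma_I'(t)\,\lambda(\gamma,t,\zeta)F(\gamma_It)$. The substitution $s=\gamma_It$ gives
\begin{equation}\label{E:conj}
\int_\Omega\chi\eta_V\,RU_\gamma F\,\overline{RU_\gamma G}\,dV
=\int_{\D^I}\big\langle M(\gamma,\gamma_I^{-1}s)F(s),G(s)\big\rangle\,dV(s).
\end{equation}
Take $\chi=1$, $F=G$ and $\gamma$ the identity, and sum over $V$. This shows that $R$ is bounded. Next, $M(\gamma,\gamma_I^{-1}s)$ is smooth on $\Gamma\times\overline\D{}^I$, because M\"obius maps act smoothly on the closed disc. Its derivatives in $\gamma$ are thus bounded uniformly in $s$, locally in $\gamma$. Summing \eqref{E:conj} over $V$ shows that $T$ is smooth.

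It remains to prove surjectivity. The set $\Omega'$ is bounded and pseudoconvex, and $\phi$ is bounded and holomorphic on it. The volume preserving biholomorphism $(z,t)\mapsto(z,t-\phi(z))$ carries $\Omega'\times\D^N$ onto a bounded pseudoconvex set $W$ with $W_0=\Omega$. It turns $R$ into restriction to $W_0$, which is onto by the extension theorem.
\end{proof}

\subsection{Kernels of smooth operators}

Let $e_s:\cA\to\cG$ be evaluation at $s\in\D^N$. Then $e_se_s^*$ is $\B_{\D^N}(s,s)$ times the identity. A bounded operator $A$ on $\cA$ has the operator-valued kernel $A(s,t)=e_sAe_t^*$.

\begin{lemma}\label{L:smooth}
If $A$ is smooth, then $\|A(s,t)\|\lesssim\prod_j|1-s_j\bar t_j|^{-2}$.
\end{lemma}

\begin{proof}
The function $b_A(s,w)=A(s,\bar w)\prod_j(1-s_jw_j)^2$ is holomorphic on $\D^N\times\D^N$. We must show that it is bounded. For every bounded operator $A$,
\begin{equation}\label{E:trivial}
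\|b_A(s,w)\|\le\|A\|\prod_j\frac{|1-s_jw_j|^2}{(1-|s_j|)(1-|w_j|)}.
\end{equation}
We have $e_sU_\gamma=\gamma'(s)e_{\gamma s}$, and
$(1-\gamma_js_j\,\overline{\gamma_jt_j})^2=\gamma_j'(s_j)\overline{\gamma_j'(t_j)}(1-s_j\bar t_j)^2$.
Therefore
\[
b_{U_\gamma AU_\gamma^*}(s,w)=b_A\big(\gamma s,\overline{\gamma\bar w}\big).
\]

Differentiate this identity along one-parameter subgroups. In each pair of variables $(s,w)=(s_j,w_j)$, the resulting vector fields have the same complex span as
\[
L_0=s\partial_s-w\partial_w,\qquad L_+=\partial_s-w^2\partial_w,\qquad L_-=\partial_w-s^2\partial_s.
\]
Since $A$ is smooth, any product of these fields applied to $b_A$ equals $b_{A'}$ for a bounded operator $A'$. It therefore satisfies \eqref{E:trivial} with some constant. Now observe that
\[
(1-sw)\partial_s=L_+-wL_0,\qquad(1-sw)\partial_w=L_-+sL_0.
\]
By induction, $(1-sw)^{k+l}\partial_s^k\partial_w^l$ is a combination of products of $L_0,L_\pm$ with polynomial coefficients. For all multi-indices $k,l$ we conclude that
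\begin{equation}\label{E:deriv}
\|\partial_s^k\partial_w^lb_A(s,w)\|\lesssim\prod_j\frac{|1-s_jw_j|^{2-k_j-l_j}}{(1-|s_j|)(1-|w_j|)}.
\end{equation}

Fix $(s,w)$ and let $d_j=|1-s_jw_j|$. For $0\le y_j\le d_j/8$, let $\beta(y)$ be the value of $b_A$ at the point with coordinates $(1-y_j)s_j$ and $(1-y_j)w_j$. At this point the $j$th quantity $|1-s_jw_j|$ lies between $3d_j/4$ and $5d_j/4$, and both $j$th coordinates have modulus at most $1-y_j$. So \eqref{E:deriv} gives
\[
\|\partial_y^k\beta(y)\|\lesssim\prod_jd_j^{2-k_j}y_j^{-2}.
\]
In each variable $y_j$, with $\tau=d_j/8$, apply Taylor's formula
\[
\beta(0)=\sum_{k=0}^2\frac{(-\tau)^k}{k!}\beta^{(k)}(\tau)-\frac12\int_0^\tau y^2\beta'''(y)\,dy.
\]
A term of the sum contributes the factor $\tau^kd_j^{2-k}\tau^{-2}\lesssim1$. The integral contributes $\int_0^\tau y^2d_j^{-1}y^{-2}dy\le1$. Thus $\|b_A(s,w)\|=\|\beta(0)\|\lesssim1$.
\end{proof}

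\subsection{Proof of Theorem \ref{T:kernel}}

We prove slightly more, for use in Theorem \ref{T:range}. Denote the right side of \eqref{E:kernel}, without the constant, by $K(z,w)$.

\begin{proposition}\label{P:inverse}
Let $\chi\ge0$ be smooth on $X$, and suppose that $\int_\Omega\chi|h|^2dV\approx\|h\|_2^2$ on $A^2(\Omega)$. Let $Q$ be the positive invertible operator $h\mapsto\bB(\chi h)$ on $A^2(\Omega)$. Then the kernel of $Q^{-1}\bB$ is bounded in modulus by a constant times $K$.
\end{proposition}

\begin{proof}
The operator of Lemma \ref{L:lift} is $T=R^*QR=R_1^*R_1$, where $R_1=Q^{1/2}R$ maps onto $A^2(\Omega)$. So the spectrum of $T$ lies in $\{0\}\cup[c,C]$ for some $c>0$. Let $T^+$ be the operator that inverts $T$ on $(\ker T)^\perp$ and vanishes on $\ker T$. Then $R_1T^+R_1^*$ is the identity, that is,
\[
Q^{-1}=RT^+R^*.
\]
For a contour that surrounds $[c,C]$ but not $0$,
\[
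U_\gamma^*T^+U_\gamma=\frac1{2\pi i}\oint(\xi-U_\gamma^*TU_\gamma)^{-1}\frac{d\xi}{\xi}.
\]
Inversion is a smooth map in a Banach algebra. Hence $T^+$ is a smooth operator.

Let $k_z=\B_{\Omega'}(\cdot,z)\in\cG$, so that $\|k_z\|=S(z)$, and let $F_z=e_{\phi(z)}^*k_z$. Then $RF(z)=\langle F,F_z\rangle$, and so $R^*\B_\Omega(\cdot,z)=F_z$. The kernel of $Q^{-1}\bB$ is therefore
\[
\langle T^+F_w,F_z\rangle=\big\langle T^+(\phi(z),\phi(w))k_w,k_z\big\rangle.
\]
Lemma \ref{L:smooth} gives the required bound.
\end{proof}

The case $\chi=1$ is \eqref{E:kernel}. On the diagonal,
\[
K(z,z)\approx\|F_z\|^2=\|R^*\B_\Omega(\cdot,z)\|^2\le\|R\|^2\,\B_\Omega(z,z).
\]
This proves Theorem \ref{T:kernel}. \qed

\section{$L^p$ mapping properties}

\subsection{Non-$L^p$ boundedness}

As in \cite{EM16}, a single test function gives the whole obstruction. No regularity is needed here.

\begin{lemma}\label{L:non}
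Let $\Omega_0\subset\C^n$ be a bounded open set. Let $\mu$ be a holomorphic map from a polydisc $V$ centered at $0$ to $\C^n$, which sends $V\setminus\{\zeta_1=0\}$ injectively into $\Omega_0$. Suppose that along $\{\zeta_1=0\}$ the form $\mu^*dz$ has order $a$, and $\mu^*(h\,dz)$ has order $m<a$ for some $h\in A^2(\Omega_0)$. Put $\vartheta=(m+1)/(a+1)$.

Then $\bB_{\Omega_0}$ is unbounded on $L^p$ when $|1-2/p|\ge\vartheta$. It is not of weak type $(q,q)$ when $1<q\le2/(1+\vartheta)$.
\end{lemma}

\begin{proof}
The form $\mu^*(h\,dz)$ is holomorphic on $V$ and depends continuously on $h\in A^2(\Omega_0)$. The functions for which it has order greater than $m$ thus form a proper closed subspace. Since $\bB(C_c^\infty(\Omega_0))$ is dense in $A^2(\Omega_0)$, there is $u\in C_c^\infty(\Omega_0)$ such that $\mu^*(\bB u\,dz)$ has order at most $m$.

Near a generic point of $\{\zeta_1=0\}$, the pullback of $|\bB u|^pdV$ has density at least $c|\zeta_1|^{pm+(2-p)a}$. Hence $\bB u\notin L^p$ when $1-2/p\ge\vartheta$.

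Suppose that $\bB$ is of weak type $(q,q)$ with $q>1$. As $\Omega_0$ has finite volume, $\|\bB v\|_1\lesssim\|v\|_q$. For bounded $v$ we get
\[
|\langle v,\bB u\rangle|=|\langle\bB v,u\rangle|\lesssim\|v\|_q,
\]
so $\bB u\in L^p$ for the conjugate exponent $p$. This is impossible if $q\le2/(1+\vartheta)$.
\end{proof}

\subsection{An estimate for the majorant}

Let $\Omega$ be regular, and let $\cK$ be the integral operator with kernel $K$. For a function $u$ on $\Omega$ and a chart $W$ of the cover, put
\[
u^W(t)=\int_{W''}|u_W(t,\zeta)|\,|\zeta^m|\,dV(\zeta),\qquad t\in\Delta_W.
\]
Since $\frac{2-p}{p}+\frac{2-q}{q}=0$, H\"older's inequality, \eqref{E:norm} and \eqref{E:int} give
\begin{equation}\label{E:holder}
\|u^W\|_{L^p(\Delta_W)}\lesssim\|u\|_p\qquad\text{if }1-\frac2q<\theta.
\end{equation}
This condition always holds when $p\ge2$.

\begin{lemma}\label{L:major}
For each chart $V$ there is a function $G\ge0$ on $\Delta_V$ such that
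\[
\big|(\cK|u|)_V(t,\zeta)\big|\le|\zeta^m|\,G(t),\qquad
\|G\|_{L^p(\Delta_V)}\lesssim\sum_W\|u^W\|_{L^p(\Delta_W)}.
\]
\end{lemma}

\begin{proof}
It suffices to estimate the part of the integral that comes from one chart $W$. Let $I_0$ be the intersection of the index sets of $V$ and $W$. If $j\notin I_0$, then $|\Phi_j|$ stays away from $1$ on one of the two charts, so the $j$th factor in $K$ is bounded. By \eqref{E:S}, the contribution of $W$ is at most a constant times
\[
|\zeta^m|\int_{\Delta_W}\frac{u^W(s)}{\prod_{j\in I_0}|1-t_j\bar s_j|^2}\,dV(s).
\]
Extend $u^W$ by zero and integrate first in the variables $s_j$ with $j\notin I_0$. This produces a function on $\D^{I_0}$ of $L^p$ norm $\lesssim\|u^W\|_p$. Now apply the polydisc estimate in the remaining variables.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Suppose that $|1-2/p|<\theta$. This says that both $1-2/p<\theta$ and $1-2/q<\theta$. By \eqref{E:norm}, Lemma \ref{L:major}, \eqref{E:int} and \eqref{E:holder},
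\[
\big\|\cK|u|\big\|_p^p\lesssim\sum_V\int_{\Delta_V}G^p\,dV\int_{V''}|\zeta^m|^p|\zeta^a|^{2-p}\,dV\lesssim\|u\|_p^p .
\]
Theorem \ref{T:kernel} now gives both boundedness assertions.

If $\theta=1$, no $p$ is excluded. If $\theta<1$, apply Lemma \ref{L:non} at a generic point of a component $E_k$ that attains the minimum in \eqref{D:theta}. \qed

\begin{theorem}\label{T:endpoint}
Let $\Omega$ be regular with $\theta<1$, and put $p_\pm=2/(1\mp\theta)$. Then $\bB$ is not of weak type $(p_-,p_-)$. If the components attaining the minimum in \eqref{D:theta} are pairwise disjoint, then $\bB$ is of weak type $(p_+,p_+)$.
\end{theorem}

\begin{proof}
The first statement is contained in Lemma \ref{L:non}. Let $p=p_+$. On $D\cap V$, Lemma \ref{L:major} and \eqref{E:holder} give
\[
|\bB u|\circ\mu\lesssim|\zeta^{m-a}|\,G(t),\qquad\|G\|_p\lesssim\|u\|_p .
\]
The pullback of Lebesgue measure is comparable to $|\zeta^a|^2dV$. For every $l$ we have $p(a_l-m_l)\le2(a_l+1)$, and by hypothesis equality holds for at most one $l$. If it holds for none, the strong estimate is valid on this chart.

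Suppose that equality holds for $l=1$. For $Y,\xi>0$,
\[
\int_{\{|\zeta_1|^{m_1-a_1}Y>\xi\}}|\zeta_1|^{2a_1}\,dV(\zeta_1)\lesssim(Y/\xi)^p .
\]
Take $Y=G(t)\prod_{l>1}|\zeta_l|^{m_l-a_l}$ and integrate in the other variables against $\prod_{l>1}|\zeta_l|^{2a_l}$. The integrals in $\zeta_l$ converge, and the result is $\lesssim\xi^{-p}\|u\|_p^p$.
\end{proof}

In higher dimensions, weak type at $p_+$ can fail even on monomial polyhedra \cite{CH}.

\subsection{Proof of Theorem \ref{T:two}}

Take $U$ so small that $0$ is the only common zero of $f$ and $g$ in $\overline U$, and $dg\ne0$ wherever $g\ne0$. For small $\epsilon$, the set $H$ is a meromorphic polyhedron with $\phi=(f/rg,\,g/\epsilon)$.

Blow up points of indeterminacy of $f/g$, one at a time, until none is left. This gives a map $\mu:\widehat U\to U$ with exceptional divisor $E=\mu^{-1}(0)$, and $f/g$ becomes a holomorphic map $\psi:\widehat U\to\mathbb P^1$. Restricting $\mu$ gives a resolution of $H$. Call a curve of $E$ \emph{dicritical} if $\psi$ is nonconstant on it.

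\smallskip
\emph{The exceptional curves.} The order $a$ of $\mu^*dz$ along a new curve is $1$ plus the sum of its orders along the curves through the center. Consequently two curves of $E$ that meet have different values of $a$. Moreover, no later center lies on a curve where $a$ is largest. Such a curve is dicritical: otherwise $\psi$ or $1/\psi$ would be bounded near it, and its center would not have been a point of indeterminacy.

Let $\Sigma\subset\mathbb P^1$ be the finite set consisting of $0$, $\infty$, the values of $\psi$ at crossings and on the non-dicritical curves, and its critical values on the dicritical curves. Let $x\in E$ with $\psi(x)\notin\Sigma$. Near $x$ there are coordinates $(\psi,\zeta)$ with $E=\{\zeta=0\}$. The strict transform of $\{g=0\}$ misses $x$, since $\psi=\infty$ on it. Hence $g\circ\mu=(\text{unit})\,\zeta^\nu$ with $\nu\ge1$, and
\begin{equation}\label{E:wedge}
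d\psi\wedge d(g\circ\mu)=(\text{unit})\,\zeta^{\nu-1}\,d\psi\wedge d\zeta .
\end{equation}
Since $df\wedge dg=g\,d(f/g)\wedge dg$, it follows that $\Jac(f,g)\circ\mu=(\text{unit})\,\zeta^{2\nu-1-a}$.

For $c\notin\Sigma$, the branches $C$ of $\{f=cg\}$ at $0$ are the curves $\zeta\mapsto\mu(c,\zeta)$ through the points of $E\cap\{\psi=c\}$. Each dicritical curve contains such a point, and
\[
2\ord_Cg-\ord_C\Jac(f,g)=a+1 .
\]
Thus $\kappa$ is the largest value of $a+1$ on $E$. In particular $\kappa\ge2$.

\smallskip
\emph{Proof of} (i). Suppose that the circle $|c|=r$ misses $\Sigma$. As $\epsilon\to0$, the compact sets $\{|\psi|=r,\ |g\circ\mu|\le\epsilon\}$ shrink to $E\cap\{|\psi|=r\}$. For small $\epsilon$ they are therefore covered by the coordinate patches just described. At their points on $E$, the only active face is $|\psi|=r$, and $d\psi\wedge d\zeta\neq0$. At their points off $E$, \eqref{E:wedge} shows that $d\psi$ and $dg$ are independent. The face $|g|=\epsilon$ misses $E$, and $dg\neq0$ on it. This proves (R).

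Every ratio in \eqref{D:theta} is at least $1/\kappa$, with equality only if $a+1=\kappa$. A curve with $a+1=\kappa$ is dicritical, so it meets $D$, and Lemma \ref{L:mzero} gives $m=0$ on it. Hence $\theta=1/\kappa$. The minimizing components are disjoint, because curves with equal $a$ do not meet. Theorems \ref{T:main} and \ref{T:endpoint} now give (i).

\smallskip
\emph{Proof of} (ii). Let $\Omega_0$ be the given domain. Choose a curve with $a+1=\kappa$, and a generic point $x$ on it with $|\psi(x)|<r$. By Lemma \ref{L:mzero} there is $h\in A^2(H)$ such that $\mu^*(h\,dz)$ has order $0$ along the curve near $x$.

Let $\eta$ be a cutoff equal to $1$ near $0$, with support so small that $\eta h$ is a well-defined function on $\Omega_0$. Solve $\bar\partial v=h\,\bar\partial\eta$ on $\Omega_0$ with $\int|v|^2|z|^{-2}dV<\infty$. Near $x$, the form $\mu^*(v\,dz)$ is holomorphic. It vanishes on $E$, because $|\mu|\lesssim|\zeta|$ there. So Lemma \ref{L:non} applies to $\eta h-v\in A^2(\Omega_0)$, with $\vartheta=1/\kappa$. \qed

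\subsection{The range of $\bB$ and dual spaces}

Let $|J|$ be the length of the form $J$ in a smooth Hermitian metric on $X$, so that $|J|\approx|\zeta^a|$ in each chart. For $p\ge2$ set
\[
\mathcal B^p=\Big\{h\in A^2(\Omega):\int_\Omega|h|^p|J|^{p-2}\,dV<\infty\Big\}.
\]
The condition says that $h_V\in L^p(D\cap V)$ for every $V$. Thus $\mathcal B^p$ is the $L^p$ Bergman space of holomorphic $n$-forms on $D$.

\begin{theorem}\label{T:range}
If $\Omega$ is regular and $2\le p<\infty$, then $\bB(L^p(\Omega))=\mathcal B^p$.
\end{theorem}

\begin{proof}
Theorem \ref{T:kernel}, Lemma \ref{L:major} and \eqref{E:holder} give $\bB(L^p)\subset\mathcal B^p$.

For the converse let $\chi=|J|^2$. Expanding in power series shows that $\int_{V''}|v|^2\lesssim\int_{V''}|\zeta^a|^2|v|^2$ for $v$ holomorphic on $V''$. Apply this to $h_V(t,\cdot)$ and integrate in $t$. It follows that $\chi$ satisfies the hypothesis of Proposition \ref{P:inverse}.

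Given $h\in\mathcal B^p$, put $h_1=Q^{-1}h$. Then $|h_1|\lesssim\cK|h|$, and $h^W\in L^p(\Delta_W)$ for every $W$. By Lemma \ref{L:major}, $(h_1)_V\in L^p(D\cap V)$ for every $V$. The function $u=\chi h_1$ satisfies $\bB u=h$, and
\[
|u_V|^p|\zeta^a|^{2-p}\approx|(h_1)_V|^p|\zeta^a|^{p+2}.
\]
So $u\in L^p(\Omega)$ by \eqref{E:norm}.
\end{proof}

On $\Omega_k$ we have $|J|\approx|z_2|$. At $p=(2k+2)/k$, Theorem \ref{T:range} therefore gives the description of the range asked for in \cite{EM16}.

\begin{corollary}
Let $\Omega$ be regular and $1<q\le2$. The bounded functionals on the closure of $A^2(\Omega)$ in $L^q(\Omega)$ are exactly those given on $A^2(\Omega)$ by $v\mapsto\langle v,h\rangle$ with $h\in\mathcal B^p$. The function $h$ is unique.
\end{corollary}

\begin{proof}
By the Hahn--Banach theorem, the functionals are the maps $v\mapsto\langle v,u\rangle$ with $u\in L^p$. For $v\in A^2(\Omega)$ we have $\langle v,u\rangle=\langle v,\bB u\rangle$. Apply Theorem \ref{T:range}. Uniqueness follows on taking $v=h$.
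\end{proof}

The closure cannot be replaced by the space $A^q(\Omega)$ of all holomorphic $L^q$ functions, even inside the interval of boundedness. On the classical Hartogs triangle, $z_2^{-2}$ lies in $A^q$ for every $q<2$ and is annihilated by $A^p$; compare \cite{CEM}.

\section{Concluding Remarks}\label{S:remarks}

1. \emph{Monomial polyhedra.} Let $\phi_j=z^{b_j}$, $1\le j\le n$, be Laurent monomials that define a bounded polyhedron. The cone $\{v:\langle b_j,v\rangle\ge0\}$ lies in the positive orthant. Let $v_1,\dots,v_n$ be its primitive generators, and let $|v|$ be the sum of the entries of $v$. A regular subdivision of the cone gives a toric resolution. It satisfies (R), because on each torus orbit the nonvanishing $\Phi_j$ are independent characters.

The divisor with primitive vector $v=\sum c_jv_j$ has $a+1=|v|=\sum c_j|v_j|$. The form $z^\beta dz/(z_1\cdots z_n)$ has order $\langle\beta,v\rangle-1$ along it, and is square integrable exactly when all $\langle\beta,v_j\rangle\ge1$. Hence $m+1\ge\sum c_j$. When $v=v_j$, Lemma \ref{L:mzero} gives $m=0$. Therefore $1/\theta=\max_j|v_j|$, which is the complexity of \cite{BCEM}.

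\medskip

2. \emph{Log canonical thresholds.} In general $1/\theta$ is not an integer. Let $g=z_1^2-z_2^3$ and
\[
\Omega=\{z\in\C^3:\ |z_3|<|g|,\ |z_1|<1,\ |z_2|<\tfrac12\}.
\]
Take the product of the embedded resolution of the cusp with a disc in the variable $z_3/g$. Condition (R) holds, since the cusp leaves the bidisc transversally through the face $|z_2|=\frac12$. Holomorphic forms on $D$ descend to the polydisc, so the pairs $(m,a)$ are $(0,1)$, $(1,3)$, $(2,5)$ and $(4,10)$. Thus $\theta=5/11$, and the range is $\frac{11}8<p<\frac{11}3$. The upper endpoint is $2+2\cdot\frac56$, and $\frac56$ is the log canonical threshold of the cusp.

\medskip

3. \emph{Irrational exponents.} Let $f,g$ be as in \eqref{D:H} and let $\tau>0$ be irrational. The Bergman projection of $\Omega_0=\{z\in U:|f|^\tau<|g|<\epsilon\}$ is bounded only on $L^2$. For $(f,g)=(z_1,z_2)$ this is a theorem of \cite{EM17}.

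To prove it, take integers $\alpha\ge1$ and $\beta$ with $\alpha+\tau\beta>0$. Changing variables by the finite map $(f,g)$ shows that $h=f^{\alpha-1}g^{\beta-1}\Jac(f,g)$ lies in $A^2(\Omega_0)$. Take a positive rational $k/l<\tau$, and a dicritical curve for the pair $(f^k,g^l)$. If $f$ has order $\nu$ along the curve, then $g$ has order $\nu k/l$. So a neighborhood of a generic point of the curve, with the curve removed, maps into $\Omega_0$.

By \eqref{E:wedge}, the pullback of $df\wedge dg/(fg)$ has a simple pole along the curve. The order $m$ of $\mu^*(h\,dz)$ therefore satisfies $m+1=\nu(\alpha+\beta k/l)$. Fix $M$ such that $z_1^M$ and $z_2^M$ lie in the ideal $(f,g)$. Both coordinates vanish along the curve to order at least $\nu\min(1,k/l)/M$, and $a+1$ is at least this large. Choosing $\alpha+\tau\beta$ small, and then $k/l$ close to $\tau$, makes $(m+1)/(a+1)$ arbitrarily small. Lemma \ref{L:non} finishes the proof.

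\medskip

4. \emph{Condition {\rm(R)} cannot be omitted.} The polynomial polyhedron
\[
\Omega=\{|z_1|<1,\ |z_2|<1,\ |z_1^2z_2-1|<1\}
\]
needs no blowing up, so $\theta=1$. Its third face is singular at $0$. We claim that $\bB$ is bounded only on $L^2$.

In the coordinates $(z_1,c)$, where $c=z_1^2z_2$, the domain is given by $|c|^{1/2}<|z_1|<1$ with $c$ in the lens $\Lambda=\{|c|<1,\ |c-1|<1\}$. The volume element is $|z_1|^{-4}dV(z_1)dV(c)$. For $v$ bounded and holomorphic on $\Lambda$, let $u=2z_1v(c)$ where $|z_1|<|c|^{1/4}$, and $u=0$ elsewhere. That region carries half of the mass of $|z_1|^{-2}dV(z_1)$ on each annulus. Laurent expansion in $z_1$ therefore shows that $\bB u=z_1v(c)$. For $p>2$,
\[
\|u\|_p^p\lesssim\int_\Lambda|v|^p|c|^{(p-2)/4}\,dV,\qquad
\|\bB u\|_p^p\approx\int_\Lambda|v|^p\big(1-|c|^{(p-2)/2}\big)\,dV.
\]
Take $v=(c+\delta)^{-1}$ and let $\delta\downarrow0$. The measure $|v|^pdV$ concentrates at $0$, so $\|\bB u\|_p/\|u\|_p\to\infty$. Duality handles $p<2$.

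\medskip

5. \emph{An open problem.} The last example shows that a degenerating family of complex curves in the boundary is a second source of irregularity, which $\theta$ does not detect. Such families can occur at the finitely many radii excluded from Theorem \ref{T:two}(i). At those radii part (ii) bounds the range from above, but its exact value remains to be found.

\end{document}
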